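\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cH{\mathcal{H}}
\def\cW{\mathcal{W}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Closed Formulas for Frobenius Numbers\\ in Terms of Fourier-Dedekind Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit formula for the Frobenius number of three integers. It has fixed length and
is built from Fourier-Dedekind sums, integer square roots, and modular inverses.
The underlying observation is that Johnson's minimal relation is a quotient of restricted partition
functions, evaluated at a point that can be written down in advance.
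We then show that the optimum of any bounded integer program with a fixed number of variables and
constraints has a closed formula in Fourier-Dedekind sums. This yields such a formula for the
Frobenius number of four integers, and for that of the quotient semigroups $\langle a,b\rangle/p$ and
$\langle a,b,c\rangle/p$. For any fixed number of generators we obtain a closed formula that is always
accurate to within a factor $1-\varepsilon$ and is exact outside a set of density at most $\varepsilon$.
We also express the exact value as a maximum of polylogarithmically many closed expressions.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification.} 11D07, 11F20, 11H06, 90C10.

\section{Introduction}

Let $A=(a_1,\dots,a_n)$ be a tuple of relatively prime positive integers, and let
\[ p'_A(t)=\#\Big\{(m_1,\dots,m_n)\in\Z_{>0}^n:\ \sum_{k=1}^n m_ka_k=t\Big\} . \]
The Frobenius problem asks for the largest integer $f=f(A)$ at which $p'_A$ vanishes. Equivalently,
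it asks for $g=f-a_1-\dots-a_n$, the largest integer outside the semigroup $\langle A\rangle$ of nonnegative
integer combinations of the $a_k$. Two generators give $f(a,b)=ab$, and a formula for more
generators has been sought since the nineteenth century.

Curtis \cite{curtis} proved that no finite list of polynomials describes $f(a,b,c)$.
Johnson \cite{johnson} expressed $f(a,b,c)$ through \emph{minimal relations}, such as the least positive
multiple of $a$ that lies in $\langle b,c\rangle$, but these relations still have to be found.
R{\o}dseth \cite{rodseth} finds them by running a continued fraction until a stopping condition holds.
The formulas of Tripathi \cite{tripathi}, as corrected by Suhajda and Thillaisundaram \cite{suhajda},
contain the first index at which two sequences of integer parts differ.
Fel \cite{fel} represents the relations analytically by means of Hadamard products.
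For four generators there is the algorithm of Scarf and Shallcross \cite{scarf}, and for each fixed $n$
that of Kannan \cite{kannan}.

The function $p'_A$ is much better understood. For $t\ge1$ it is the sum of the residues of
\begin{equation}\label{G}
\frac{\zeta^{t-1}}{(\zeta^{a_1}-1)\cdots(\zeta^{a_n}-1)}
\end{equation}
at the roots of unity. Beck, Diaz, and Robins \cite{bdr} evaluated these residues through the
\emph{Fourier-Dedekind sums}
\[ \sigma_t(c_1,\dots,c_j;c)=\frac1c\sum_{\lambda^c=1\neq\lambda}
   \frac{\lambda^t}{(\lambda^{c_1}-1)\cdots(\lambda^{c_j}-1)}, \qquad \gcd(c_i,c)=1 . \]
For pairwise relatively prime $a_k$, their Theorem~3 reads
\begin{equation}\label{BDR}
p'_A(t)=R'_t(A)+\sum_{k=1}^n\sigma_t(a_1,\dots,\hat a_k,\dots,a_n;a_k),
\end{equation}
where $R'_t(A)$, the residue at $1$, is a rational function of $t,a_1,\dots,a_n$.
They then estimated the sums and obtained an upper bound for $f$.

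Our purpose is to show that the same sums give $f$ exactly. Equation (\ref{BDR}) counts lattice points,
and at first sight it does not say where they are. However, the geometry of numbers tells us in advance
at which scale a polytope has few lattice points, or has all of them in one hyperplane. At that scale,
their first and second moments locate them. We use the following notion of a formula.

\begin{definition}\label{def}
A {\bf closed formula} is a fixed finite expression formed from the variables and rational constants by
$+,-,\times,\div$, the functions $\lfloor x^{1/j}\rfloor$, and the sums $\sigma_t(c_1,\dots,c_j;c)$.
In each occurrence $j\ge1$ is a constant. An undefined operation has the value $0$.
\end{definition}

Exponentiation is excluded, since with it every Kalm\'ar elementary function would have a formula
\cite{mazzanti}. For $\lambda^c=1\ne\lambda$ we have $(\lambda-1)^{-1}=\frac1c\sum_{m=0}^{c-1}m\lambda^m$,
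so $\sigma_t$ is, up to elementary terms, a lattice point count in fixed dimension. Hence all numerators and
denominators in a closed formula are polynomially bounded in the input, and the formula can be
evaluated in polynomial time by Barvinok's theorem \cite{barvinok}.

Section \ref{three} contains the explicit formula for $f(a,b,c)$ (Theorem \ref{thm3}).
In Section \ref{count} we express general lattice point counts by Fourier-Dedekind sums, and in
Section \ref{flat} we solve integer programs in closed form (Theorem \ref{thmIP}).
Section \ref{frob} gives a closed formula for four generators (Theorem \ref{thm4}).
For $n\ge5$ we do not obtain a single closed formula that is exact for all $A$; Theorems \ref{thmeps}
and \ref{thmmax} are what we can prove there.

\section{The moment method}\label{three}

Johnson's identity $f(da,db,c)=d\,f(a,b,c)$ \cite{johnson} reduces the case $n=3$ to pairwise relatively prime
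generators. If one of them, say $c$, lies in the semigroup of the other two, then $f=ab+c$.
So in this section \emph{$a,b,c$ are pairwise relatively prime and none lies in the semigroup generated
by the other two}.

In the plane $X_1+X_2+X_3=0$ consider the lattice
\[ \Gamma=\{(am_1,bm_2,cm_3):\ m\in\Z^3,\ am_1+bm_2+cm_3=0\} \]
and the norm $\|X\|=\max|X_i|$. We measure area in the coordinates $X_2,X_3$, so that $\Gamma$ has
determinant $abc$. Let $K_i$ be the cone on which $X_j\ge0$ for both $j\neq i$. The six cones $\pm K_i$ cover the
plane and have disjoint interiors.

A shortest nonzero vector of $\Gamma\cap K_1$ is the same thing as a \emph{minimal relation}
\begin{equation}\label{rel}
ax=by+cz,\qquad y,z\ge0,\qquad x\ge1\text{ least possible}.
\end{equation}
Such a vector is primitive. It also lies in the interior of $K_1$. Indeed, choose $0<x'<b$ with
$ax'\equiv c \pmod b$. Since $c\notin\langle a,b\rangle$, we have $ax'>c$, so $ax'\in\langle b,c\rangle$ and
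$x<b$. This excludes $z=0$, and $y=0$ is excluded in the same way. The same statements hold for $K_2$ and $K_3$.

Put $T=\sqrt{2abc}$. Let $\cH$ be the open hexagon $\|X\|<T$, and let $\cT_i$ be the open triangle in which $\cH$ meets
the interior of $K_i$. Each $\cT_i$ has area $abc$.

\begin{lemma}\label{hex}
Each set $\Gamma\cap\cT_i$ is empty, or is a basis of $\Gamma$, or has the form $\{v,2v,\dots,Nv\}$ with $N\geq 1$ and $v$ a
shortest nonzero vector of $\Gamma\cap K_i$. The last case occurs for at least one $i$.
\end{lemma}

\begin{proof}
The determinant of two vertices of $\cH$ has absolute value at most $T^2$. So the determinant of two points
of $\cH$ has absolute value less than $2abc$, and any two independent points of $\Gamma\cap\cH$ form a basis of $\Gamma$.

Suppose that $\cT_i$ contains independent lattice points $u,w$. Their corresponding coordinates have the same
signs, so $u-w\in\cH$. Taking determinants with $u$, $w$, and $u-w$, we find
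\begin{equation}\label{seven}
\Gamma\cap\cH=\{0,\pm u,\pm w,\pm(u-w)\} .
\end{equation}
If $u-w$ were in $K_i$, the closure of $\cT_i$ would contain the parallelogram with vertices $0,w,u,u-w$.
This is impossible, because the triangle and the parallelogram have the same area. Likewise $w-u\notin K_i$.
Hence $\Gamma\cap\cT_i=\{u,w\}$.

If $K_i\cap\cH$ contains any nonzero lattice point, then a shortest one lies in $\cT_i$ and is primitive.
This completes the proof of the first assertion. As $\cH$ has area $6abc>4abc$, Minkowski's theorem now shows that some
$\Gamma\cap\cT_i$ is nonempty. Suppose that it is a basis $\{u,w\}$. Then one of $\pm(u-w)$ lies in a cone $K_j$ with $j\neq i$,
so $\Gamma\cap\cT_j$ is nonempty. This set contains none of $\pm u,\pm w$, so by (\ref{seven}) it is a single point.
\end{proof}

Now let $t=a\lceil T/a\rceil$. A multiple of $a$ is less than $T$ exactly when it is at most $t-a$. So the positive solutions of
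$am_1+bm_2+cm_3=t$ correspond bijectively to the points $(am_1-t,bm_2,cm_3)$ of $\Gamma\cap\cT_1$. By (\ref{BDR}) their number is
\begin{equation}\label{N}
N=\frac{3(2t-a-b-c)^2-a^2-b^2-c^2}{24abc}+\sigma_t(b,c;a)+\sigma_t(a,c;b)+\sigma_t(a,b;c) .
\end{equation}
The sum of $m_2$ over these solutions is $p'_{(a,b,b,c)}(t+b)$, because $m_2+1$ is a sum of two positive integers in $m_2$ ways.
We compute this number from (\ref{G}). After the substitution $\zeta=\lambda e^s$, the root of unity $\lambda$
contributes the residue at $s=0$ of
\[ \frac{1}{4\sinh^2(bs/2)}\cdot\frac{\lambda^te^{ts}}{(\lambda^ae^{as}-1)(\lambda^ce^{cs}-1)} . \]
For $\lambda=1$ this residue is $r(r^2-a^2-2b^2-c^2)/(48ab^2c)$, where $r=2t-a-c$. At the nontrivial $a$th and $c$th roots of unity
the poles of (\ref{G}) are simple, and they contribute $\sigma_{t+b}(b,b,c;a)$ and $\sigma_{t+b}(a,b,b;c)$; the
displayed expression is needed, and valid, only for $\lambda^b=1$. Its first factor is $(bs)^{-2}+O(1)$, so a root with
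$\lambda^b=1\neq\lambda$ contributes
\[ \frac{1}{b^2}\cdot\frac{\lambda^t}{(\lambda^a-1)(\lambda^c-1)}
   \left(t-\frac{a\lambda^a}{\lambda^a-1}-\frac{c\lambda^c}{\lambda^c-1}\right). \]
Therefore the sum of $m_2$ equals
\begin{equation}\label{S}
\begin{split}
S_t(a,b,c)={}&\frac{r(r^2-a^2-2b^2-c^2)}{48ab^2c}+\sigma_{t+b}(b,b,c;a)+\sigma_{t+b}(a,b,b;c)\\
&+\frac{t\,\sigma_t(a,c;b)-a\,\sigma_{t+a}(a,a,c;b)-c\,\sigma_{t+c}(a,c,c;b)}{b},
\qquad r=2t-a-c .
\end{split}
\end{equation}
The sum of $m_3$ is $S_t(a,c,b)$.

Assume $N\neq0$, and divide the sum of the points of $\Gamma\cap\cT_1$ by $N(N+1)/2$. In the last case of Lemma \ref{hex} we get
the minimal relation $v$. In the case of a basis we get $(u+w)/3$, which is not in $\Gamma$. So integrality tells the two cases apart.

It remains to pass from one minimal relation to $f$. The next lemma is a form of Johnson's theorem
\cite{johnson}, proved by the familiar L-shaped diagram \cite{shockley,rodseth}.

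\begin{lemma}\label{L}
Let {\rm(\ref{rel})} be a minimal relation, and let $bb'\equiv1\pmod c$. Then $h=(ab'x-y)/c$ is an integer prime to $x$.
If $kh\equiv1\pmod x$ and $0<k<x$, then
\[ f(a,b,c)=ax+\frac{bc-\min\{(x-k)by,\;kcz\}}{x} . \]
\end{lemma}

\begin{proof}
Note that $x\ge2$. Let $L=\{(i,j)\in\Z^2: a\mid bi+cj\}$, and call $(bi+cj)/a$ the height of $(i,j)$.
Write $bb'-cc'=1$. The vector $e=(c,-b)$ generates the points of height $0$, and $e'=(ab',-ac')$ has height $1$, so
these two vectors form a basis of $L$. The primitive vector $v=(y,z)$ has height $x$, and comparing first coordinates gives
$v=xe'-he$. This proves the first claim. It also shows that
\[ v_2=\frac{e+kv}{x}=(p,\,z-q),\qquad v_3=v-v_2=(y-p,\,q) \]
belong to $L$, where $p=(c+ky)/x$ and $q=(b+(x-k)z)/x$. Their heights $k$ and $x-k$ are positive and less than $x$.
By minimality neither vector is nonnegative, so $p>y$ and $q>z$.

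In a given residue class modulo $a$, take the least number $bi+cj$ with $i,j\ge0$. None of $v,v_2,v_3$ can be
subtracted from $(i,j)$ without leaving the first quadrant. Hence $(i,j)$ belongs to
\[ \{(i,j)\in\Z^2:\ 0\le i<p,\ \ 0\le j<q,\ \ i<y\text{ or }j<z\} . \]
This set has $pz+qy-yz=a$ elements, so it consists exactly of the minimal representatives of the $a$ classes.
Thus $g+a$ is the maximum of $bi+cj$ on it, which is attained at $(p-1,z-1)$ or at $(y-1,q-1)$.
So $f=\max\{bp+cz,\,by+cq\}$, and it remains to insert $p$ and $q$.
\end{proof}

We have proved the following formula.

\begin{theorem}\label{thm3}
Let $a,b,c$ be pairwise relatively prime, none in the semigroup generated by the other two.
Put $t=a\big\lceil\sqrt{2bc/a}\,\big\rceil$, let $N$ and $S_t$ be given by {\rm(\ref{N})} and {\rm(\ref{S})}, and set
\[ y=\frac{2S_t(a,b,c)}{N(N+1)},\qquad z=\frac{2S_t(a,c,b)}{N(N+1)},\qquad x=\frac{by+cz}{a} . \]
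For at least one of the three cyclic orderings of the generators, $N\ne0$ and $x,y,z$ are integers. For every such ordering,
\[ f(a,b,c)=ax+\frac{bc-\min\{(x-k)by,\;kcz\}}{x}, \]
where $b'$ is an inverse of $b$ modulo $c$, and $k$ is the least positive inverse of $(ab'x-y)/c$ modulo~$x$.
\end{theorem}

\noindent{\it Remarks.} 1. For $(a,b,c)=(137,251,256)$ we get $t=4247$, $N=1$, and $(x,y,z)=(24,8,5)$.
With $b'=51$, the number to invert modulo $24$ is $655$, so $k=7$. Hence
$f=3288+(64256-8960)/24=5592$ and $g=4948$.

2. Theorem \ref{thm3} is not a faster algorithm than the known continued fraction methods. It says that
$f(a,b,c)$ is explicit in the same sense as a restricted partition function, with no recursion or search of unbounded length
outside the sums $\sigma_t$.

\section{The Fourier-Dedekind sum and general polytopes}\label{count}

From now on the numbers of variables and inequalities are fixed. A quantity is \emph{bounded} if it has a bound depending only
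on the fixed parameters, and \emph{known} if it is given by a closed formula in the input. Rational data are carried as
pairs of integers.

The expression $-\lfloor x/(1+x^2)\rfloor$ is $1$ for $x<0$ and $0$ otherwise. So closed formulas can make case distinctions, and
any procedure with a bounded number of comparisons and of operations from Definition \ref{def} is a closed formula.
This covers solving linear systems, listing the vertices of a polytope, and Fourier-Motzkin elimination.
We can also approximate roots from above within a factor $2$, by using $(\lfloor(pq^{j-1})^{1/j}\rfloor+1)/q$ for $(p/q)^{1/j}$.

For an integer $m\times d$ matrix $B$, a vector $b\in\Z^m$, and an integer $M\ge1$, let
\begin{equation}\label{P}
\cP=\{x\in\R^d:\ Bx\le b,\ |x_i|\le M\text{ for all }i\} .
\end{equation}
We reduce counting in $\cP$ to one instance of (\ref{BDR}). The ingredients are the classical aggregation of linear equations
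and G\"odel's construction of pairwise relatively prime numbers.

\begin{lemma}\label{moments}
The number of lattice points in $\cP$ is known, and so are the sums of $x_i$ and of $x_ix_j$ over these points.
\end{lemma}

\begin{proof}
Translate so that $0\le x_i\le 2M$, write the upper bounds as $2x_i\le4M$, and add a slack variable to each inequality other than $x_i\ge0$.
The lattice points become the nonnegative integer solutions of a system $E\xi=e$ with $\rho=m+d$ equations.
The columns of $E$ are nonzero, and the entries $2$ make them distinct. Take a known integer upper bound $K\ge1$ for $\sum\xi_i$.
Add one more variable, with a zero column, and the equation $\sum\xi_i=K$. Put
\[ Q=1+2\big(K\max|E_{ri}|+\max|e_r|\big),\qquad
   \beta_i=Q^\rho+\sum_{r=1}^\rho E_{ri}Q^{r-1},\qquad \tau=KQ^\rho+\sum_{r=1}^\rho e_rQ^{r-1} . \]
The $\beta_i$ are positive and distinct, and $\tau>0$. If $\xi\geq 0$ and $\sum\xi_i=K$, all entries of $E\xi-e$ have absolute value less than $Q$.
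In that case $E\xi=e$ is equivalent to $\sum\beta_i\xi_i=\tau$.

Let $D=(K+\tau)\prod_{i<j}|\beta_i-\beta_j|$ and $a_i=1+D\beta_i$. A prime dividing two of the $a_i$ divides some
$D(\beta_i-\beta_j)$ and hence $D$, which is impossible. Now consider the single equation
\[ \sum a_i\xi_i=K+D\tau . \]
As $K<D$, a nonnegative integer solution satisfies $\sum\xi_i\le\sum\beta_i\xi_i\le\tau<D$. Reduction modulo $D$ gives $\sum\xi_i=K$, and
then $\sum\beta_i\xi_i=\tau$. The converse is clear. So $\cP$ has $p'_A(K+D\tau+\sum a_i)$ lattice points, and (\ref{BDR}) applies.

In the original coordinates, adding a variable $u$ with $1\le u\le x_i+M$ gives each point the weight $x_i+M$.
Doing this once or twice yields the moments.
\end{proof}

In particular $\gcd(p,q)$ is known, since the segment from $0$ to $(p,q)$ has $\gcd(p,q)+1$ lattice points. If a polytope has just one lattice point,
its first moments are that point; this gives modular inverses and B\'ezout coefficients. So Theorem \ref{thm3} is a closed formula in
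the sense of Definition \ref{def}. Moreover, for a known row vector $w\in\Z^d$ we know a unimodular matrix $U$ with
$wU=(\gcd(w),0,\dots,0)$, after $d-1$ B\'ezout steps.

\section{The flatness method}\label{flat}

To \emph{solve} $\cP$ for an integer objective vector $\varphi$ will mean to decide whether $\cP$ contains a lattice point and, if it does, to produce one
that maximizes $\varphi\cdot x$. We show by induction on $d$, for all $m$ at once, that a closed formula does this.
The case $d=0$ is trivial, so assume the claim in dimension $d-1$.

The \emph{width} of a compact convex set $C\subset\R^d$ in the direction $w$ is $\max_Cw\cdot x-\min_Cw\cdot x$. Its \emph{lattice width}
is the least width over all nonzero $w\in\Z^d$. Besides Minkowski's theorems we use two classical results.
\begin{itemize}
\item \emph{Blichfeldt's inequality} \cite{blichfeldt}. If $C\cap\Z^d$ lies in no hyperplane, it has at most $d!\vol C+d$ points.
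\item \emph{Khinchin's flatness theorem} (see \cite{kl}). There is a positive integer $\omega$, depending only on $d$, that bounds the lattice width of $C$
whenever $C$ has no lattice point, or is full-dimensional with no interior lattice point. We take $\omega$ to be valid in all lower dimensions as well.
\end{itemize}

\begin{lemma}\label{small}
A closed formula solves the intersection of $\cP$ with a known rational hyperplane. For each constant $V$, a closed formula solves all $\cP$ with $\vol\cP\le V$.
\end{lemma}

\begin{proof}
After a known unimodular substitution the hyperplane is $x_1=\text{const}$, and the induction hypothesis applies.

Now let $\vol\cP\le V$, and suppose that $X=\cP\cap\Z^d$ is nonempty. By Lemma \ref{moments} we know the matrix
$\sum_{x\in X}(1,x)^{\mathsf T}(1,x)$. If it is singular, a vector in its kernel gives a hyperplane containing $X$, and we are done.

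Otherwise $|X|\le d!\,V+d$. With $Q=2M+1$, replace $\varphi$ by $Q^d\varphi+(1,Q,\dots,Q^{d-1})$. The new objective is injective on $X$,
and its maximizer also maximizes the old one. Its mean $\gamma$ over $X$ is known. Adding the inequality $\varphi\cdot x\ge\gamma$ keeps the maximizer
and, unless $|X|=1$, removes at least one point. After a bounded number of repetitions only the maximizer is left, and we read it off from the first moments.
\end{proof}

Next we find flat directions for a whole one-parameter family of bodies. The lemma is a closed-form version of the parametric
shortest vector problem, which Eisenbrand \cite{eisenbrand} used to remove binary search from integer programming.

\begin{lemma}\label{list}
Let $u_1,\dots,u_k\in\Q^d$ span $\R^d$, and let $\delta_1,\dots,\delta_k\ge0$ be rational, with $k$ fixed. For real $s\ge0$ put
\[ \|w\|_s=\max_j\ \min(1,s/\delta_j)\,|w\cdot u_j|, \]
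where the minimum is $1$ if $\delta_j=0$. There is a known list of primitive vectors, of bounded length, with the following property.
For every $s$, if some nonzero $w\in\Z^d$ has $\|w\|_s\le1$, then so does a member of the list.
\end{lemma}

\begin{proof}
Discard the $u_j$ that are zero. The function $\|w\|_s$ is nondecreasing in $s$, and $\|w\|_0\le1$ implies $\|w\|_s\le1$ for small $s$. So we may assume $s>0$.
With $J=\{j:\delta_j\le s\}$, the condition $\|w\|_s\le1$ says that
\[ N_0(w):=\max_{j\in J}|w\cdot u_j|\le1\qquad\text{and}\qquad N_1(w):=\max_{j\notin J}|w\cdot u_j|/\delta_j\le1/s . \]
It is thus enough to find, for each subset $J$, a nonzero lattice point that minimizes $N_1$ subject to $N_0\le1$, if one exists, and to divide it by the
gcd of its coordinates. When $J$ is empty, $N_0=0$. When $J$ contains all indices any feasible point will do, and we use $N_1(w)=|w\cdot u_1|$.

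For $r>0$ the body $C(r)=\{N_0\le1,\ N_1\le r\}$ is an intersection of symmetric slabs. A set $I$ of $d$ slabs with independent normals cuts out a
parallelepiped of volume $\gamma_Ir^{e_I}$. Here $\gamma_I$ is known, and $e_I$ is the number of slabs in $I$ that come from $N_1$. Some $e_I$ is positive.
If $\Pi$ is the parallelepiped of least volume, then
\begin{equation}\label{sandwich}
\tfrac1d\,\Pi\subseteq C(r)\subseteq\Pi .
\end{equation}
To see this, write each slab as $|w\cdot u|\le1$. By Cramer's rule, every such $u$ is a combination of the $d$ normals of $\Pi$ with coefficients in $[-1,1]$.

If $\gamma_I\le(2d)^d$ for some $I$ with $e_I=0$, then $\{N_0\le1\}$ is a polytope of bounded volume. Otherwise put
\[ r_0=\max_{e_I>0}\big((2d)^d/\gamma_I\big)^{1/e_I} \]
and take a known rational $r_1\in[r_0,2r_0]$. By (\ref{sandwich}) we have $2^d\le\vol C(r_1)\le(4d)^d$. So $C(r_1)$ contains a nonzero lattice point by Minkowski's theorem, and
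therefore it contains the minimizer.

In both cases we have to minimize $N_1$ over the nonzero lattice points of a known symmetric polytope of bounded volume. We may assume that some coordinate satisfies $w_i\ge1$.
Split the problem according to $i$ and according to the linear form that attains $N_1$, and apply Lemma \ref{small} to each piece.
\end{proof}

We finish the induction by branching on hyperplanes, following Lenstra \cite{lenstra}. By Lemma \ref{small} we may assume that $\cP$ is
full-dimensional, and clearly we may take $\varphi\ne0$. Let $v_0,\dots,v_k$ be the vertices, with $\varphi\cdot v_0$ maximal.
Put $u_j=v_j-v_0$ and $\delta_j=-\varphi\cdot u_j$. Suppose that $x^*$ is an optimal lattice point, and let $s=\varphi\cdot(v_0-x^*)$.

If $s=0$, then $x^*$ lies in a known hyperplane. If $s>0$, the cap $\{x\in\cP:\varphi\cdot x\ge\varphi\cdot x^*\}$ is full-dimensional and has no interior
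lattice point. It contains $v_0$ and all the points $v_0+\min(1,s/\delta_j)u_j$. By the flatness theorem, $\|w\|_s\le\omega$ for some nonzero $w\in\Z^d$.
By Lemma \ref{list}, applied to the vectors $u_j/\omega$, we may take $w$ from a known list that does not depend on $s$.

Write $x^*=v_0+\sum\lambda_ju_j$ with $\lambda_j\ge0$ and $\sum\lambda_j\le1$. Since $\sum\lambda_j\delta_j=s$, we have $\lambda_j\le\min(1,s/\delta_j)$. Hence
\[ |w\cdot x^*-w\cdot v_0|\le k\omega . \]
As $w\cdot x^*$ is an integer, $x^*$ lies in one of a bounded number of known hyperplanes. We solve $\cP$ on each of them by Lemma \ref{small}
and keep the best point found. If there is none, $\cP$ has no lattice point. This proves

\begin{theorem}\label{thmIP}
Fix $d$ and $m$. There are closed formulas in $B,b,M,\varphi$ that decide whether the polytope {\rm(\ref{P})} contains a lattice point and, if it does,
give the coordinates of one that maximizes $\varphi\cdot x$.
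\end{theorem}

Lemma \ref{list} now holds in every dimension. By splitting into linear pieces, Theorem \ref{thmIP} also gives a shortest nonzero lattice vector for any known
polyhedral norm with a bounded number of facets. In particular, it gives a direction that attains the lattice width of a full-dimensional polytope (\ref{P}).

\section{The Frobenius problem}\label{frob}

Let $d=n-1$. We assume that all $a_k\ge2$, since otherwise $g=-1$. It is classical that $1\le g\le M:=\max a_k^2$.
Take a known unimodular matrix $U$ with $AU=(1,0,\dots,0)$, and put
\[ \Delta=\{y\in\R^d:\ U(1,y)^{\mathsf T}\ge0\} . \]
This is a simplex of volume $1/(d!\,a_1\cdots a_n)$. A positive integer $t$ belongs to $\langle A\rangle$ exactly when $t\Delta$ contains a lattice point.
Kannan \cite{kannan} proved that $f$ is the covering radius of $\Delta$:
\begin{equation}\label{cover}
f=\min\{r:\ r\Delta+\Z^d=\R^d\} .
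\end{equation}
A \emph{strip} with normal $w\in\Z^d\setminus\{0\}$ is a set $\{y: k<w\cdot y<k+1\}$ with $k\in\Z$. Let $W$ be the lattice width of $\Delta$.
By (\ref{cover}) no translate of $f\Delta$ fits in a strip, and $g\Delta$ has no lattice point. Thus
\begin{equation}\label{width}
fW\ge1,\qquad gW\le\omega .
\end{equation}

The absence of lattice points in $t\Delta$ is not a system of linear inequalities. We replace it by the condition that $t\Delta$ be covered by strips.
Such coverings are the multi-branch split disjunctions of integer programming \cite{dash}.

\begin{lemma}\label{strips}
Let $\cW=(w_1,\dots,w_r)$ be a known list of normals, with $r$ fixed and repetitions allowed. Let $g(\cW)$ be the largest integer $t\geq 1$ for which $t\Delta$
is covered by $r$ strips with these normals, or $0$ if there is no such $t$. Then $g(\cW)$ is known, and $g(\cW)\le g$.
\end{lemma}

\begin{proof}
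Strips contain no lattice points, which gives the inequality. The strips $k_i<w_i\cdot y<k_i+1$ cover $t\Delta$ exactly when each of the $2^r$ systems
\[ y\in t\Delta,\qquad\text{for every $i$, a chosen one of}\quad w_i\cdot y\le k_i,\quad w_i\cdot y\ge k_i+1, \]
has no real solution $y$. Fourier-Motzkin elimination of $y$ turns this into a Boolean combination, of bounded size, of known linear inequalities in
$(t,k_1,\dots,k_r)$. These variables are integers, so after clearing denominators all strict inequalities can be made weak.
We may also require $1\le t\le M$ and $|k_i|\le1+M\max_\Delta|w_i\cdot y|$.
Thus $g(\cW)$ is the best value among a bounded number of integer programs, and Theorem \ref{thmIP} applies.
\end{proof}

Since each normal may be repeated, we obtain $g$ as soon as we know a bounded list of directions such that $g\Delta$ is covered by a bounded number of strips
in these directions. The list must be found without knowing $g$.

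Let $n=4$. By Lemma \ref{moments} we can test whether a generator lies in the semigroup of the others. If so, we delete it and use Section \ref{three}.
Otherwise let $a_1$ be the least generator. Neither $a_1-1$ nor $a_k-a_1$ for $k>1$ lies in $\langle A\rangle$. So $a_1\le2g$ and $a_k\le3g$, whence $f\le12g$.
By (\ref{width}), the known number $T=1/W$ satisfies
\begin{equation}\label{T}
T/12\le g\le\omega T .
\end{equation}

Choose lattice coordinates in which $y_1$ attains the lattice width of $\Delta$. At most $\omega+2$ strips cover the points of $g\Delta$ with $y_1\notin\Z$.
What remains are at most $\omega+1$ sections of $g\Delta$ by planes $y_1=\text{const}\in\Z$. Let $Q$ be one of them.

Number the vertices $v_0,\dots,v_3$ of $\Delta$ so that $y_1$ is least at $v_0$ and greatest at $v_3$. Let $\delta_j$ be the first coordinate of $v_j-v_0$,
so that $\delta_3=W$. Suppose that $Q$ lies at height $s\le gW/2$ above $gv_0$; the sections in the upper half are handled by replacing $y_1$ with $-y_1$.
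For $j=1,2$ put
\[ u_j=v_j-v_0-\frac{\delta_j}{W}(v_3-v_0),\qquad \mu_j=\min(g,s/\delta_j),\qquad \nu_j=\min(T,s/\delta_j), \]
reading $s/\delta_j$ as $\infty$ if $\delta_j=0$. The $u_j$ are known independent vectors in the plane $y_1=0$, which we identify with $\R^2$.
By (\ref{T}) we have $\nu_j\le12\mu_j$ and $\mu_j\le\omega\nu_j$.

The points of $Q$ are the sums $gv_0+\sum_{j=1}^3\lambda_j(v_j-v_0)$ with $\lambda_j\ge0$, $\sum\lambda_j\le g$, and $\sum\lambda_j\delta_j=s$.
Eliminating $\lambda_3$ and setting $q=gv_0+(s/W)(v_3-v_0)$, we find
\begin{equation}\label{section}
\{q,\ q+\tfrac12\mu_1u_1,\ q+\tfrac12\mu_2u_2\}\ \subseteq\ Q\ \subseteq\ q+[0,\mu_1]u_1+[0,\mu_2]u_2 .
\end{equation}
For the first inclusion, note that each of the three points has $\lambda_1+\lambda_2\le g/2$ and $0\le\lambda_3\le s/W\le g/2$.

Since $Q$ has no lattice point, the flatness theorem and (\ref{section}) give a nonzero $w\in\Z^2$ with $\mu_j|w\cdot u_j|\le2\omega$ for $j=1,2$. Hence
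\begin{equation}\label{flatw}
\max_{j=1,2}\ \nu_j|w\cdot u_j|\le24\omega .
\end{equation}
This is the condition of Lemma \ref{list} for the known vectors $Tu_j/(24\omega)$, at the parameter value $s/T$. So (\ref{flatw}) holds for some primitive $w$ in
a known bounded list, which depends on neither $s$ nor $g$. By (\ref{section}), the width of $Q$ in this direction is at most $48\omega^2$.

A bounded number of strips with normal $(0,w)$ therefore cover $Q$, apart from a bounded number of segments on which both $y_1$ and $(0,w)\cdot y$ are constant integers.
Complete $w$ to a known basis $w,w'$ of $\Z^2$. On such a segment $(0,w')\cdot y$ takes no integer value, since otherwise $g\Delta$ would contain a lattice point.
So one strip with normal $(0,w')$ covers the segment. We have covered $g\Delta$ as required, and Lemma \ref{strips} gives

\begin{theorem}\label{thm4}
There is a closed formula that gives $f(a_1,a_2,a_3,a_4)$ for all relatively prime positive integers $a_1,a_2,a_3,a_4$.
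\end{theorem}

The method also applies to the quotient semigroups $\langle A\rangle/p=\{t\in\Z:pt\in\langle A\rangle\}$. A formula for the Frobenius number of
$\langle a,b\rangle/p$ is requested in \cite[Open Problem 6.20]{rosales}, and Liu \cite{liu} has shown that no finite list of rational functions provides one.

\begin{corollary}
The largest integer outside $\langle a,b\rangle/p$, and the largest integer outside $\langle a,b,c\rangle/p$, are given by closed formulas in the generators and $p$.
\end{corollary}

\begin{proof}
For $n=2$, a segment $t\Delta$ without lattice points lies in one strip. For $n=3$, let $w$ attain the lattice width of $\Delta$, and complete it to a basis $w,w'$ of $\Z^2$.
As above, \emph{every} triangle $t\Delta$ without lattice points is covered by $\omega+2$ strips with normal $w$ and $\omega+1$ strips with normal $w'$.
Add the equation $t=pt'$ to the integer programs of Lemma \ref{strips}, and maximize $t'$. If all of them are infeasible, the answer is $-1$.
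\end{proof}

We turn to an arbitrary number of generators.

\begin{theorem}\label{thmeps}
For each $n\ge3$ and $\varepsilon>0$ there is a closed formula $F$ such that
\[ (1-\varepsilon)f(A)\le F(A)\le f(A)\qquad\text{for all }A . \]
Moreover, for all large $X$, equality $F(A)=f(A)$ holds for all but a proportion $\varepsilon$ of the relatively prime tuples $A\in[1,X]^n$.
\end{theorem}

\begin{proof}
We construct two lower bounds for $f$ and let $F$ be the larger one.

The first uses a device of Guruswami, Micciancio, and Regev \cite{gmr}. Let $\Delta_0$ be the translate of $\Delta$ with centroid $0$, and fix an integer $q\ge1/\varepsilon$.
For each of the $q^d$ classes $x\in q^{-1}\Z^d/\Z^d$, the least $r\geq 0$ with $x\in\Z^d+r\Delta_0$ is known by Theorem \ref{thmIP}. Let $F_1$ be the largest of these numbers.
By (\ref{cover}), $F_1\le f$ and $q^{-1}\Z^d+(f/q)\Delta_0=\R^d$. Hence $\Z^d+(F_1+f/q)\Delta_0=\R^d$, and so $F_1\ge(1-1/q)f$.

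For the second, fix a positive integer $\kappa$. The width of $\Delta$ is a norm on the space of directions. By a packing argument, at most $(2\kappa+1)^d$ lattice vectors have norm at most $\kappa W$.
We list the nonzero ones by repeated use of Theorem \ref{thmIP}, in decreasing order of an injective linear form. Let $\cW$ contain each of them $\kappa\omega+2$ times, and put
$F_2=g(\cW)+\sum a_k\le f$. If these vectors generate $\Z^d$, then every point of $g\Delta$ has a nonintegral product with one of them. By (\ref{width}), $g\Delta$ has width at most $\kappa\omega$ in each of these directions.
So in this case $F_2=f$.

Let $W=\lambda_1\le\dots\le\lambda_d$ be the successive minima of the norm. The lattice vectors of norm at most $d\lambda_d$ generate $\Z^d$.
As all simplices are affinely equivalent, the volume of the unit ball is a constant multiple of $1/\vol\Delta$. So Minkowski's second theorem and (\ref{width}) give
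\[ \frac{\lambda_d}{W}\le\frac{\lambda_1\cdots\lambda_d}{W^d}\le C_d\,\frac{f^d}{a_1\cdots a_n} \]
with a constant $C_d$. Marklof \cite{marklof} proved that $g/(a_1\cdots a_n)^{1/d}$ has a limiting probability distribution on $[0,\infty)$ when $A$ runs through the relatively prime tuples in $[1,X]^n$ and $X\to\infty$.
Also $(f-g)/(a_1\cdots a_n)^{1/d}$ tends to $0$ in probability, because $f-g\le nX$. Thus, if $\kappa$ is large enough, $d\lambda_d\le\kappa W$ holds outside a proportion $\varepsilon$ of the tuples.
\end{proof}

For the remaining tuples, the only information we lack is the order of magnitude of a bounded number of quantities.

\begin{theorem}\label{thmmax}
For each $n$ there are an integer $k$ and a closed formula $F$ such that, for all $A$,
\[ g(A)=\max F(A;2^{j_1},\dots,2^{j_k}), \]
where the maximum runs over the integers $0\le j_1,\dots,j_k\le\log_2\big(2\max a_i^2+\sum a_i\big)$.
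\end{theorem}

\begin{proof}
Write $g\Delta=\{\ell_1\ge0,\dots,\ell_n\ge0\}$, where the $\ell_i(y)$ are the coordinates of $U(g,y)^{\mathsf T}$. Their linear parts $\ell_i^0$ are known.
The larger simplex $\Delta'=\{2\ell_i+1\ge0\text{ for all }i\}$ has no lattice point either.

Let $E$ be a rational affine subspace that contains a lattice point and meets $g\Delta$; then $\dim E\ge1$. Let $\Lambda$ be the lattice of integer vectors parallel to $E$, and suppose that a basis of $\Lambda$ is known.
Let $\rho_i$ be the maximum of $2\ell_i+1$ on $E\cap\Delta'$. Since $\sum a_i(2\ell_i+1)=2g+\sum a_i$, we have $1\le\rho_i\le2M+\sum a_i$.
Let $r_i$ be the power of $2$ with $r_i\le\rho_i<2r_i$, and put
\[ C=\{v\in\Lambda\otimes\R:\ 2|\ell_i^0(v)|\le r_i\text{ for all }i\} . \]
Let $y_0$ be the average of $n$ points at which $\rho_1,\dots,\rho_n$ are attained. Then $y_0+C/n\subseteq E\cap\Delta'$, so $C$ has lattice width at most $n\omega$ with respect to $\Lambda$.
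On the other hand, all differences of points of $E\cap\Delta'$ lie in $2C$.

By Theorem \ref{thmIP}, a primitive linear form on $\Lambda$ that attains the lattice width of $C$ is a closed formula in $A$, the basis of $\Lambda$, and $r_1,\dots,r_n$. Extend it to $w\in\Z^d$.
Then $E\cap g\Delta$ has width at most $2n\omega$ in the direction $w$. So a bounded number of strips with normal $w$ cover it, apart from its intersections with at most $2n\omega+1$ subspaces of dimension $\dim E-1$.
Each of these contains a lattice point and has the known direction lattice $\Lambda\cap w^\perp$.

Start from $E=\R^d$ and iterate along the complete tree of depth $d$ in which each node has $2n\omega+1$ children. At each node of positive dimension use $n$ new variables $r_i$.
For any positive integer values of these variables, the construction gives a list $\cW$ of normals by a closed formula; we repeat each normal $2n\omega+2$ times. Put $F=g(\cW)$.
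Then $F\le g$ always. For the powers of $2$ chosen above, with arbitrary values at the unused nodes, the strips cover $g\Delta$ and $F=g$.
\end{proof}

\noindent{\it Remarks.} 1. The formulas of this section are effective but, unlike Theorem \ref{thm3}, far too long to print.

2. The proof of Theorem \ref{thm4} reduces the Frobenius problem for four generators to a bounded number of root extractions and of integer programs with a bounded number of variables and constraints.
Eisenbrand \cite{eisenbrand} solves such a program in a number of arithmetic operations linear in its encoding length. Hence $f(a_1,a_2,a_3,a_4)$ can be computed with $O(\log\max a_k)$ arithmetic operations in the worst case,
the same order as the Euclidean algorithm. Theorem \ref{thmmax} in turn implies Kannan's polynomial time bound for fixed $n$ \cite{kannan}, whose proof also proceeds through flat directions.

3. The obstacle at $n=5$ is that the two-dimensional sections of $g\Delta$ form a family with two parameters, while Lemma \ref{list} handles only one. We do not know whether the maximum in
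Theorem \ref{thmmax} can be removed for $n\ge5$.

\end{document}
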